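\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cc}[1]{[\![#1]\!]}

\title{A short proof of M\"uller's theorems on\\ rearrangements of the Haar system in $\BMO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Write $\cD$ for the set of half-open dyadic subintervals of $[0,1)$, and $h_I$ for the Haar function that takes the values $\pm1$ on the halves of $I$. The dyadic $\BMO$ norm of a Haar series $x=\sum x_Ih_I$ and the Carleson constant of a collection $\cL\subseteq\cD$ are given by
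\[
\|x\|^2=\sup_{J\in\cD}\frac1{|J|}\sum_{I\subseteq J}x_I^2|I|,
\qquad
\cc{\cL}=\sup_{J\in\cD}\frac1{|J|}\sum_{I\in\cL,\ I\subseteq J}|I| .
\]
A \emph{rearrangement} is an injection $\tau:\cA\to\cD$, where $\cA\subseteq\cD$. It acts on the Haar series supported in $\cA$ by
\[
T\Big(\sum_{I\in\cA}x_Ih_I\Big)=\sum_{I\in\cA}x_Ih_{\tau(I)} .
\]
The case of interest is $\cA=\cD$. We allow other domains so that $\tau^{-1}:\tau(\cA)\to\cD$ is again a rearrangement, with operator $T^{-1}$. The norm of a series is the supremum of the norms of its finite parts, so $T$ is an isomorphism onto its range exactly when $T$ and $T^{-1}$ are both bounded.

This note gives a short, self-contained proof of the two main theorems of P.~F.~X.~M\"uller's paper [M2]. Property $\cP$ and its weak form are recalled in Section 2.

\begin{theor}[M\"uller]
Each of these conditions on a rearrangement $\tau$ implies the other two.
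\begin{itemize}
\item[(i)] $T$ is an isomorphism onto its range in the $\BMO$ norm.
\item[(ii)] For some $M\ge1$, every $\cL\subseteq\cA$ obeys $M^{-1}\cc{\cL}\le\cc{\tau(\cL)}\le M\cc{\cL}$.
\item[(iii)] Both $\tau$ and $\tau^{-1}$ have Property $\cP$.
\end{itemize}
\end{theor}

\begin{theor}[M\"uller]
Each of these conditions on a rearrangement $\tau$ implies the other two.
\begin{itemize}
\item[(i)] $T$ is bounded in the $\BMO$ norm.
\item[(ii)] For some $M\ge1$, every $\cL\subseteq\cA$ obeys $\cc{\tau(\cL)}\le M\cc{\cL}$.
\item[(iii)] $\tau$ has the weak Property $\cP$.
\end{itemize}
\end{theor}

In both theorems, (iii) asks for a decomposition into pieces on which $|\tau(I)|/|I|$ is under control, together with an exceptional collection. Our main observation is that the level sets
\[
\{I:\ 4^k\le|\tau(I)|/|I|<4^{k+1}\},\qquad k\in\mathbb Z,
\]
already form such a decomposition, with no exceptional collection. One inequality for these level sets, Lemma 2, gives both the geometric conditions and the boundedness of $T$.

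The subject begins with Semyonov's work [S] on rearrangements that preserve length. For permutations of $\cD$, the equivalence of (i) and (ii) in Theorem 1 was proved in [M1] by an iterated stopping time construction. In [M2] the decomposition in (iii) comes from a colouring algorithm with three rules. The algorithm is restarted below each stopping interval, and a further lemma controls the resulting generations. Theorem 2 requires, in addition, two devices of Jones: one writes a Carleson sequence as an average of Carleson collections [J1], and the other splits a collection into parts of Carleson constant at most $4$ [J2]. None of these steps occurs below, and nothing is constructed recursively.

Later work on these operators includes [GMP], [GM] and the book [M3, Section 3.3]. Two ideas from the later literature are close to our argument. First, Smela [Sm] characterized boundedness by the integrals of the maximal functions $\sup_{I\in\cH}1_I|\tau(I)|/|I|$. M\"uller gives a short proof of this in [M4, Proposition 1], and quotes [M2] for the link with Carleson constants. The sum in Lemma 2 is a discrete form of Smela's integral. Second, Hyt\"onen and Ros\'en [HR, proof of Theorem 2.2, part (iii$'$)] bound the integral of a dyadic maximal function by a sum over a Carleson collection. They build stopping cubes, keep those that are not mostly covered by later ones, and absorb the rest. They do not discuss rearrangements, but their argument can be used to prove (ii)$\Rightarrow$(i). The selection and absorption in Lemma 2 are the same idea, applied directly to the level sets.

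The contribution here is thus the explicit decomposition, and the reduction of both theorems to Lemma 2. I know of no earlier derivation of (iii) other than M\"uller's. The comparison above refers to the arXiv version of [M2]; for [GMP], [M3] and [Sm], I rely on the accounts in [GM] and [M4].

\section{Property $\cP$ and its weak form}

We use the notation of [M2]. For $\cL\subseteq\cD$, the union of its members is $\cL^*$, and $\max\cL$ is the collection of its maximal members. These are pairwise disjoint and cover $\cL^*$. For $J\in\cD$, the members of $\cL$ contained in $J$ form the collection $\cL\cap J$.

Given $\cB\subseteq\cA$ and $J\in\cD$, consider partitions
\[
\tau(\cB)\cap J=\bigcup_i\tau(\cL_i)\ \cup\ \bigcup_i\cE_i
\]
into countably many pairwise disjoint, possibly empty, collections. The following conditions may be imposed on such a partition:
\begin{gather}
\cc{\textstyle\bigcup_i\cE_i}\le M, \label{P1}\\
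\frac{|\tau(I)|}{|I|}\le M\,\frac{|\tau(\cL_i)^*|+|\cE_i^*|}{|\cL_i^*|}
\quad\text{for all $i$ and all }I\in\cL_i, \label{P2}\\
\sum_i|\tau(\cL_i)^*|\le M|J|, \label{P3}\\
\sum_i|\tau(\cL_i)^*|\le M|J|\,\sup_i\cc{\tau^{-1}(\max\tau(\cL_i))}. \label{P4}
\end{gather}
\emph{Property $\cP$} means that, for $\cB=\cA$ and every $J$, some partition satisfies \eqref{P1}, \eqref{P2} and \eqref{P3}, with $M$ independent of $J$. The \emph{weak Property $\cP$} means that, for every $\cB\subseteq\cA$ and every $J$, some partition satisfies \eqref{P1}, \eqref{P2} and \eqref{P4}, with $M$ independent of $\cB$ and $J$.

Applying the definitions of $\|x\|$ and $\cc{\cL}$ to each interval of $\max\cL$ and adding, we get
\begin{equation}\label{basic}
\sum_{I\in\cL}x_I^2|I|\le\|x\|^2|\cL^*|,
\qquad
\sum_{I\in\cL}|I|\le\cc{\cL}\,|\cL^*| .
\end{equation}
It is also immediate that $|x_I|\le\|x\|$, and that for $\cL\subseteq\cA$ the series $h_\cL=\sum_{I\in\cL}h_I$ satisfies
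\begin{equation}\label{test}
\|h_\cL\|^2=\cc{\cL},\qquad \|Th_\cL\|^2=\cc{\tau(\cL)} .
\end{equation}

We end this section with the easy direction, from a partition to an estimate. The computation is M\"uller's.

\begin{lemma}
Suppose that a partition of $\tau(\cB)\cap J$ satisfies \eqref{P1}, \eqref{P2} and $\sum_i|\tau(\cL_i)^*|\le R|J|$. Then every $x\in\BMO$ supported in $\cB$ satisfies
\[
\sum_{\tau(I)\subseteq J}x_I^2|\tau(I)|\le M(R+M+1)\,\|x\|^2|J| .
\]
\end{lemma}

\begin{proof}
By \eqref{P1}, the lengths of the intervals in $\bigcup\cE_i$ add up to at most $M|J|$. So the terms with $\tau(I)\in\bigcup\cE_i$ contribute at most $M\|x\|^2|J|$, and also $\sum_i|\cE_i^*|\le M|J|$. By \eqref{P2} and \eqref{basic}, the terms with $I\in\cL_i$ contribute at most $M\|x\|^2(|\tau(\cL_i)^*|+|\cE_i^*|)$. Now sum over $i$.
\end{proof}

\section{Level sets and isomorphisms of $\BMO$}

For $\cH\subseteq\cA$ and $k\in\mathbb Z$ put
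\[
\cH_k=\{I\in\cH:\ 4^k|I|\le|\tau(I)|<4^{k+1}|I|\}.
\]
Our estimates depend on $\tau$ only through the number
\[
C_\tau=\sup\{\cc{\tau(\cS)}:\ \cS\subseteq\cA,\ \cc{\cS}\le2\}.
\]

\begin{lemma}
If $\cH\subseteq\cA$, $J\in\cD$ and $\tau(\cH)^*\subseteq J$, then
\[
W:=\sum_{k\in\mathbb Z}4^k|\cH_k^*|\le3C_\tau|J| .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\cH$ is finite, so that $W<\infty$. Let
\[
U_k=\bigcup_{j>k}\cH_j^*,\qquad
\cS_k=\{I\in\max\cH_k:\ |I\cap U_k|\le|I|/2\},\qquad
\cS=\bigcup_k\cS_k .
\]
The sets $I\setminus U_k$, for $k\in\mathbb Z$ and $I\in\cS_k$, are pairwise disjoint. Indeed, the members of one $\cS_k$ are disjoint, and the members of $\cS_j$ with $j>k$ lie in $U_k$. Each of these sets fills at least half of its interval $I$. Hence $\sum_{I\in\cS\cap K}|I|\le2|K|$ for all $K\in\cD$, that is, $\cc{\cS}\le2$.

An interval $I\in(\max\cH_k)\setminus\cS_k$ has $|I|<2|I\cap U_k|$, so these intervals have total length at most $2|U_k|$. Therefore
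\[
4^k|\cH_k^*|\le\sum_{I\in\cS_k}4^k|I|+2\cdot4^k|U_k|
\le\sum_{I\in\cS_k}|\tau(I)|+2\sum_{j>k}4^k|\cH_j^*| .
\]
Sum over $k$. Since $\sum_{k<j}4^k=4^j/3$, we obtain
\[
W\le\sum_{I\in\cS}|\tau(I)|+\tfrac23W\le C_\tau|J|+\tfrac23W. \qedhere
\]
\end{proof}

\begin{prop}
If $C_\tau<\infty$, then $\|T\|^2\le12C_\tau$, and $\tau$ has the weak Property $\cP$ with constant $12C_\tau$ and with all $\cE_i$ empty.
\end{prop}

\begin{proof}
Fix $\cB\subseteq\cA$ and $J\in\cD$, and let $\cH=\{I\in\cB:\tau(I)\subseteq J\}$. By \eqref{basic} and Lemma 2,
\[
\sum_{I\in\cH}x_I^2|\tau(I)|\le\sum_k4^{k+1}\|x\|^2|\cH_k^*|\le12C_\tau\|x\|^2|J| .
\]
The case $\cB=\cA$ is the bound for $T$.

Now partition $\tau(\cB)\cap J$ by taking $\cL_k=\cH_k$ and $\cE_k=\emptyset$ for $k\in\mathbb Z$. Condition \eqref{P1} is trivial. The collection $\max\cH_k$ consists of disjoint intervals, so its image has Carleson constant at most $C_\tau$. By \eqref{basic},
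\[
4^k|\cH_k^*|\le\sum_{I\in\max\cH_k}|\tau(I)|\le C_\tau|\tau(\cH_k)^*| .
\]
As $|\tau(I)|/|I|<4^{k+1}$ on $\cH_k$, this gives \eqref{P2} with constant $4C_\tau$.

Finally let $\cN_k=\tau^{-1}(\max\tau(\cH_k))$, a subcollection of $\cH_k$. Again by \eqref{basic},
\[
|\tau(\cH_k)^*|=\sum_{I\in\cN_k}|\tau(I)|\le4^{k+1}\sum_{I\in\cN_k}|I|\le4^{k+1}\cc{\cN_k}\,|\cH_k^*| .
\]
Lemma 2 now gives $\sum_k|\tau(\cH_k)^*|\le12C_\tau|J|\sup_k\cc{\cN_k}$, which is \eqref{P4}.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Each of the three conditions is unchanged when $\tau$ and $\tau^{-1}$ are exchanged. In each implication it is therefore enough to prove the half of the conclusion that concerns $\tau$.

(i)$\Rightarrow$(ii). By \eqref{test}, $\cc{\tau(\cL)}\le\|T\|^2\cc{\cL}$.

(ii)$\Rightarrow$(iii). We have $C_\tau\le2M$, so Proposition 1 gives partitions satisfying \eqref{P1}, \eqref{P2} and \eqref{P4} with constant $24M$. Since $\cc{\max\tau(\cL_i)}\le1$, the left inequality in (ii) shows that the supremum in \eqref{P4} is at most $M$. Thus $\tau$ has Property $\cP$ with constant $24M^2$.

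(iii)$\Rightarrow$(i). Let $M$ be the constant in Property $\cP$. Lemma 1 with $\cB=\cA$ and $R=M$ gives $\|T\|^2\le M(2M+1)$.
\end{proof}

\section{Bounded operators on $\BMO$}

For Theorem 2 we show that all three conditions are equivalent to the finiteness of $C_\tau$, according to the scheme
\[
\text{(i)}\ \Rightarrow\ \text{(ii)}\ \Rightarrow\ C_\tau<\infty\ \Rightarrow\ \text{(i) and (iii)},
\qquad
\text{(iii)}\ \Rightarrow\ C_\tau<\infty .
\]

\begin{proof}[Proof of Theorem 2]
The first implication follows from \eqref{test}, the second holds with $C_\tau\le2M$, and the third is Proposition 1.

For the last one, let $\tau$ have the weak Property $\cP$ with constant $M$. Take $\cB\subseteq\cA$ with $\cc{\cB}\le2$, an interval $J\in\cD$, and the corresponding partition of $\tau(\cB)\cap J$. Each $\tau^{-1}(\max\tau(\cL_i))$ is contained in $\cB$, so the supremum in \eqref{P4} is at most $2$. Apply Lemma 1 with $R=2M$ and $x=h_\cB$. As $J$ is arbitrary, we get $\cc{\tau(\cB)}\le2M(3M+1)$. Hence $C_\tau<\infty$.
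\end{proof}

\noindent{\sc Remarks.} 1) The proof gives slightly more than the statements in [M2]. Both theorems remain true if the collections $\cE_i$ are deleted from the definitions in Section 2. Moreover, the pieces $\cL_i$ for all $\cB$ and $J$ can be obtained by restricting one partition of $\cA$.

\smallskip
2) The only geometric facts used are that two dyadic intervals are nested or disjoint, and that each lies in finitely many others. The proof therefore applies, with the same constants, to any countable family of sets of positive finite measure with these two properties. Here $\|x\|$ is defined on coefficient sequences by the formula of Section 1. No doubling condition is needed.

\section*{References}

\begin{description}
\item[{[GM]}] S. Geiss, P. F. X. M\"uller, Extrapolation of vector valued rearrangement operators, arXiv:0902.1962.

\item[{[GMP]}] S. Geiss, P. F. X. M\"uller, V. Pillwein, A remark on extrapolation of rearrangement operators on dyadic $H^s$, $0<s\le1$, Studia Math. {\bf 171} (2005), 197--205.

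\item[{[HR]}] T. Hyt\"onen, A. Ros\'en, On the Carleson duality, Ark. Mat. {\bf 51} (2013); arXiv:1104.1960.

\item[{[J1]}] P. W. Jones, Carleson measures and the Fefferman--Stein decomposition of $\BMO(\mathbb R)$, Ann. of Math. {\bf 111} (1980), 197--208.

\item[{[J2]}] P. W. Jones, $\BMO$ and the Banach space approximation problem, Amer. J. Math. {\bf 107} (1985), 853--893.

\item[{[M1]}] P. F. X. M\"uller, Permutations of the Haar system, arXiv:math/9201213.

\item[{[M2]}] P. F. X. M\"uller, Rearrangements of the Haar system which preserve $\BMO$, arXiv:math/9601205; journal version in Proc. London Math. Soc. {\bf 75} (1997).

\item[{[M3]}] P. F. X. M\"uller, \emph{Isomorphisms between $H^1$ spaces}, Birkh\"auser, Basel, 2005.

\item[{[M4]}] P. F. X. M\"uller, Extrapolation of vector valued rearrangement operators II, J. London Math. Soc. {\bf 85} (2012), 722--736; arXiv:0902.1330.

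\item[{[S]}] E. M. Semyonov, On the equivalence in $L_p$ of rearrangements of the Haar system, Soviet Math. Dokl. {\bf 19} (1978), 1292--1294.

\item[{[Sm]}] K. Smela, Continuous rearrangements of the Haar system in $H_p$ for $0<p<\infty$, Studia Math. {\bf 189} (2008).
\end{description}

\end{document}
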